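\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}

\title{A Dynamic Shapley--Folkman Theorem and the\\ Size of Uplift under Convex Hull Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electricity markets that clear a unit commitment problem need side payments, and convex hull pricing reduces them to the duality gap of that problem. The classical bound on this gap comes from the Shapley--Folkman lemma. It grows with the square of the horizon, and it is vacuous when there are more periods than generating units. We prove that the gap per period is at most a constant that depends neither on the horizon nor on the number of units. The constant is proportional to the number $m$ of system-wide constraints per period, the time a unit needs to move from one schedule to another, and the single-period cost scale of one unit. This product is optimal up to an absolute factor. The result allows heterogeneous units with ramping and minimum up/down time constraints. It holds when violations of system-wide constraints are penalized, and also when these constraints are hard and can be met with a margin. The proof rests on a dynamic Shapley--Folkman theorem: any mixture of plans can be reproduced exactly with at most $2m+1$ agents mixing or changing plans in each period. A polynomial-time algorithm attains the bounds up to a logarithmic factor.
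\end{abstract}

\section{Introduction}

An independent system operator (ISO) typically clears its day-ahead market by solving a unit commitment and economic dispatch (UCED) problem. Commitment decisions are discrete, so there may be no uniform prices at which every unit is willing to follow the ISO's schedule. The ISO makes up the difference with uplift payments. Convex hull pricing \cite{Gribik} selects the prices that minimize total uplift, and the minimum is the duality gap of the UCED problem.

The computation of these prices is now well understood. Hua and Baldick \cite{HB} obtain them from a convex primal problem, which they describe exactly for units without ramping constraints. Exact formulations with ramping constraints and decomposition algorithms have followed \cite{Knueven,Yu,Andrianesis}. The case for using the prices, however, depends on how much uplift they leave. The same quantity determines the accuracy of Lagrangian relaxation for unit commitment, and of any planning model in which the UCED problem is replaced by its convexification.

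The standard estimate is due to Bertsekas et al.\ \cite{BS,BLSP}, and follows Starr \cite{Starr} and Aubin and Ekeland \cite{AE}. Consider $N$ units, $T$ periods, and $m$ system-wide constraints in each period. By the Shapley--Folkman lemma, the convexified problem has an optimal solution in which at most about $mT$ units are fractional. Repairing one of them may change its cost in all $T$ periods. The resulting bound on the gap is of order $mT^2$, against a total cost of order $NT$.\footnote{See \cite[Theorem 2.3]{Vujanic} for a concise statement. That paper obtains the same order under a Slater condition with slack proportional to $N$.} It shows that the relative gap vanishes as $N$ grows with $T$ fixed, but gives no information when $T\ge N$. This regime is common. The largest example in \cite{HB} has 76 units and 96 periods, and its observed gap is about $0.1\%$. An hourly planning model has $8760$ periods per year.

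Later work refines the count of fractional units and the measure of their non-convexity \cite{UB,BT,Kerdreux}, makes the bound constructive \cite{DTA}, applies it to market design \cite{Stevens,MW}, and studies random instances \cite{Hubner}. These analyses treat the schedule of a unit as a single decision. Sampling one schedule per unit removes the dependence on the number of constraints when the system-wide cost is smooth on the scale of the whole market \cite{Bonnans}. A balance constraint or a penalty price, in contrast, has a kink where the market clears, and sampling leaves an imbalance of order $\sqrt N$ in each period. To our knowledge, all earlier worst-case bounds on the gap per period in this setting grow without limit when both $N$ and $T$ do.

This paper shows that the gap per period is bounded. We use the fact that a unit can leave one schedule and join another within a fixed number $R$ of periods. If $\Gamma$ is the single-period cost scale of one unit, then the gap is at most
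\[
(2m+3)\,R\,\Gamma\,T
\]
when violations of system-wide constraints are penalized. A bound of the same order holds for hard constraints that can be met with a margin. The relative gap is therefore of order $1/N$ for every horizon.

Section \ref{sec:chp} reviews convex hull pricing. Section \ref{sec:main} proves a dynamic Shapley--Folkman theorem, derives the two bounds from it, and gives a polynomial-time construction that loses a logarithmic factor. Section \ref{sec:ext} treats large transmission networks, storage, and planning models. Section \ref{sec:examples} shows through examples that the order $mR\Gamma T$ cannot be improved, and Section \ref{sec:conclusions} concludes.

\section{Convex Hull Pricing}
\label{sec:chp}

This section states the UCED problem and recalls how uplift is related to its duality gap.

\subsection{The UCED Problem}
\label{sec:uced}

Let $\G=\{1,\dots,N\}$ be the set of units. A \emph{schedule} of unit $g$ is a sequence $z=(z_1,\dots,z_T)$ in a non-empty compact set $\X_g$. In period $t$, the unit incurs an offer cost $c_{gt}(z_t)$ and contributes $a_{gt}(z_t)\in\R^m$ to system-wide quantities such as energy, reserves, and line flows. Both functions are continuous. The UCED problem is
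\begin{equation}
v^*=\min_{z_g\in\X_g,\ g\in\G}\ \sum_{t=1}^T\Big[\sum_{g\in\G}c_{gt}(z_{gt})+\phi_t\Big(\sum_{g\in\G}a_{gt}(z_{gt})\Big)\Big],
\label{eq:uced}
\end{equation}
where each $\phi_t$ is a closed proper convex function. For hard constraints, $\phi_t$ is zero on a polyhedron and $+\infty$ elsewhere. For penalized constraints, $\phi_t$ is finite.

By a \emph{generating unit} we mean the model of \cite{HB} with ramping constraints. Here $z_t=(p_t,x_t,u_t)$ consists of the dispatch level, the commitment $x_t\in\{0,1\}$, and the start-up indicator $u_t=\max\{0,x_t-x_{t-1}\}$, with $u_1=0$.\footnote{As in \cite{HB}, we impose no initial conditions.} The private constraints are:
\begin{itemize}
\item generation limits $\underline p_gx_t\le p_t\le\overline p_gx_t$, where $\underline p_g\ge0$;
\item minimum up/down times: the unit stays on for $L_g\ge1$ periods after a start-up, and off for $l_g\ge1$ periods after a shut-down, unless the horizon ends first;
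\item ramping limits: $|p_t-p_{t-1}|\le r_g$ if $x_{t-1}=x_t=1$, and $|p_t-p_{t-1}|\le\overline r_g$ if $x_{t-1}\ne x_t$, where $r_g>0$ and $\overline r_g\ge\underline p_g$.
\end{itemize}
Offer costs may differ across units and periods.

\subsection{Uplift Payments and the Duality Gap}

At prices $\pi=(\pi_1,\dots,\pi_T)$, the maximum profit of unit $g$ is
\[
w_g(\pi)=\max_{z\in\X_g}\sum_{t=1}^T\big[\pi_t^\intercal a_{gt}(z_t)-c_{gt}(z_t)\big].
\]
Its \emph{lost opportunity cost} $U_g(\pi)$ is $w_g(\pi)$ minus the profit it earns in a given optimal solution of \eqref{eq:uced}. Let $y_t^*$ be the total contribution in period $t$ in that solution. The Lagrangian dual function is
\[
q(\pi)=\sum_{t=1}^T\inf_y\{\phi_t(y)+\pi_t^\intercal y\}-\sum_{g\in\G}w_g(\pi),
\]
and \emph{convex hull prices} are its maximizers. By substitution,
\begin{equation}
v^*-q(\pi)=\sum_{g\in\G}U_g(\pi)+\sum_{t=1}^T\Big[\phi_t(y_t^*)+\pi_t^\intercal y_t^*-\inf_y\{\phi_t(y)+\pi_t^\intercal y\}\Big].
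\label{eq:uplift}
\end{equation}
The last sum is non-negative. It vanishes when the only system-wide constraints are hard equalities.

A \emph{mixture} is a finitely supported probability distribution on schedules. We extend $a_{gt}$ and $c_{gt}$ to mixtures by taking expectations. Let \textbf{CHP-Primal} be problem \eqref{eq:uced} with each schedule replaced by a mixture, and let $v^{**}$ be its optimal value. For linear $a_{gt}$, this is the formulation of \cite{HB} in terms of convex hulls and convex envelopes. The value is attained by Carath\'eodory's theorem. Fenchel duality gives $v^{**}=\max_\pi q(\pi)$ if every $\phi_t$ is finite or if Assumption \ref{as:margin} below holds. By \eqref{eq:uplift}, the total lost opportunity cost at convex hull prices is then at most the \emph{duality gap} $v^*-v^{**}$.

\section{A Horizon-Free Bound on Uplift per Period}
\label{sec:main}

This section converts a solution of \textbf{CHP-Primal} into schedules. We first let units change plans instantaneously, and show that few changes are needed in each period. We then account for the time that a change takes.

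\subsection{A Dynamic Shapley--Folkman Theorem}

Suppose that each agent $g\in\G$ has a finite set of \emph{plans}, and that plan $i$ contributes a vector $\alpha_{gt}(i)\in\R^k$ in period $t$. We extend $\alpha_{gt}$ linearly to distributions on plans.

A \emph{relay} of an agent is a sequence $(\mu_t,e_t)_{t=1}^T$, where $\mu_t$ is a distribution on its plans and $e_t\in\{0,1\}$, such that
\begin{itemize}
\item $\mu_t$ is a point mass if $e_t=0$;
\item $\mu_t=\mu_{t+1}$ if $e_t=e_{t+1}=0$.
\end{itemize}
We call period $t$ \emph{exceptional} if $e_t=1$. Between exceptional periods, the agent follows a single plan.

\begin{theorem}
\label{thm:dsf}
For each $g\in\G$, let $\lambda_g$ be a distribution on the plans of $g$. There are relays $(\mu_{gt},e_{gt})_{t=1}^T$, one for each agent, such that for every $t$,
\begin{equation}
\sum_{g\in\G}\alpha_{gt}(\mu_{gt})=\sum_{g\in\G}\alpha_{gt}(\lambda_g)
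\label{eq:match}
\end{equation}
and $\sum_{g\in\G}e_{gt}\le2k+1$.
\end{theorem}

The Shapley--Folkman lemma, applied to the whole horizon, gives $kT$ in place of $2k+1$. Applied to each period separately, it gives $k$ mixed agents, but every agent may change plans in every period. No bound below $k$ is possible, even for $T=1$.

The proof uses the following lemma. A map $h$ is odd if $h(-\sigma)=-h(\sigma)$.

\begin{lemma}
\label{lem:halving}
Let $h_1,\dots,h_T:[-1,1]^n\to\R^k$ be odd Lipschitz maps. There are vectors $\sigma_t\in[-1,1]^n$ and sets $F_t\subseteq\{1,\dots,n\}$ with $|F_t|\le k$ such that
\begin{enumerate}
\item[(a)] $h_t(\sigma_t)=0$ for every $t$;
\item[(b)] $\sigma_{it}\in\{-1,1\}$ if $i\notin F_t$;
\item[(c)] $\sigma_{it}=\sigma_{i,t+1}$ if $i\notin F_t\cup F_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\le k$, take $\sigma_t=0$ and $F_t=\{1,\dots,n\}$. Let $n>k$. Call $h_t$ \emph{generic} if it has no zero on any $(k-1)$-dimensional face of the cube. Suppose first that every $h_t$ is generic.

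We place $n$ copies of the horizon end to end. Let \emph{cell} $(i,t)$ be the open unit interval with right endpoint $(i-1)T+t$. For a point $\xi$ of the unit sphere in $\R^{kT+1}$, divide $[0,nT]$ into consecutive intervals of lengths $nT\xi_1^2,\dots,nT\xi_{kT+1}^2$. Call their $kT$ division points \emph{cuts}. Let $s_\xi$ equal the sign of $\xi_j$ on the $j$-th interval, and let $\sigma_{it}(\xi)$ be the integral of $s_\xi$ over cell $(i,t)$. The map
\[
\xi\mapsto\big(h_1(\sigma_1(\xi)),\dots,h_T(\sigma_T(\xi))\big)\in\R^{kT}
\]
is continuous and odd. By the Borsuk--Ulam theorem, a continuous odd map from the unit sphere of $\R^{d+1}$ to $\R^d$ has a zero. Fix such a zero $\xi$, and let $F_t$ be the set of $i$ for which cell $(i,t)$ contains a cut. Then (a) and (b) hold.

If $|F_t|<k$, then $\sigma_t$ lies on a $(k-1)$-dimensional face, which contradicts genericity. Hence $|F_t|\ge k$ for every $t$. But the cells are disjoint, and there are only $kT$ cuts. Therefore $|F_t|=k$ for every $t$, and no cut is an endpoint of a cell. If $i\notin F_t\cup F_{t+1}$, then $s_\xi$ is constant across the adjacent cells $(i,t)$ and $(i,t+1)$. This proves (c).

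For general $h_t$, we claim that $\sigma\mapsto h_t(\sigma)+W\sigma$ is generic for almost every $k\times n$ matrix $W$. Fix a $(k-1)$-dimensional face and a coordinate $i$ that equals $1$ or $-1$ throughout it. Fix all columns of $W$ except the $i$-th. A zero on the face forces the $i$-th column to lie in a Lipschitz image of the face, which has measure zero in $\R^k$. The claim follows from Fubini's theorem, since there are finitely many faces. Now apply the generic case along a sequence $W\to0$. Pass to a subsequence on which the sets $F_t$ are constant and the vectors $\sigma_t$ converge. Properties (a)--(c) hold in the limit.
\end{proof}

The use of the sphere is Pinkus's proof \cite{Pinkus} of the Hobby--Rice theorem \cite{HR}, which controls the total number of cuts. Lemma \ref{lem:halving} controls the number in every period, because each period needs its full share and none is left over. Similar counts of cuts appear in work on consensus halving \cite{FG,GHIMS}.

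\begin{proof}[Proof of Theorem \ref{thm:dsf}]
Let $y_t$ be the right side of \eqref{eq:match}. Suppose first that all probabilities in the $\lambda_g$ are multiples of $2^{-J}$. For $j=J,J-1,\dots,0$, we construct a family with $2^j$ relays for each agent such that, for every $t$,
\begin{equation}
2^{-j}\sum\alpha_{gt}(\mu_t)=y_t,\qquad\sum e_t\le2k+1.
\label{eq:invariant}
\end{equation}
The sums run over all relays of all agents. The case $j=0$ is the theorem. For $j=J$, we take $2^J\lambda_g(i)$ relays that follow plan $i$ throughout and have no exceptional period.

Given the family for some $j\ge1$, divide the relays of each agent into pairs. Number all pairs $i=1,\dots,n$. Let pair $i$ belong to agent $g(i)$ and consist of $(\mu^{i+},e^{i+})$ and $(\mu^{i-},e^{i-})$. Apply Lemma \ref{lem:halving} to the linear maps
\begin{equation}
h_t(\sigma)=\sum_{i=1}^n\sigma_i\Big(\alpha_{g(i)t}(\mu_t^{i+})-\alpha_{g(i)t}(\mu_t^{i-}),\ e_t^{i+}-e_t^{i-}\Big)\in\R^{k+1}.
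\label{eq:h}
\end{equation}
We merge each pair by setting
\begin{equation}
\mu_t^i=\frac{1+\sigma_{it}}2\mu_t^{i+}+\frac{1-\sigma_{it}}2\mu_t^{i-},\qquad
\tilde e_t^i=\frac{1+\sigma_{it}}2e_t^{i+}+\frac{1-\sigma_{it}}2e_t^{i-}.
\label{eq:merge}
\end{equation}
Let $e_t^i=1$ if $i\in F_t$, and $e_t^i=\tilde e_t^i$ otherwise.

The merged sequence is a relay. Indeed, if $i\notin F_t$, then by (b) it copies one member of the pair in period $t$. In particular $e_t^i\in\{0,1\}$, and $\mu_t^i$ is a point mass if $e_t^i=0$. If $e_t^i=e_{t+1}^i=0$, then by (c) it copies the same member in both periods. Neither period is exceptional for that member, so $\mu_t^i=\mu_{t+1}^i$.

By (a), the sum of the contributions is exactly halved, which gives the first part of \eqref{eq:invariant} for $j-1$. Also by (a), $\sum_i\tilde e_t^i$ is half of the previous number of exceptional relays. Thus
\[
\sum_ie_t^i\le\frac{2k+1}2+|F_t|\le2k+\frac32.
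\]
The left side is an integer, so it is at most $2k+1$. This completes the induction.

For arbitrary $\lambda_g$, take a sequence of dyadic approximations. Pass to a subsequence on which all $e_{gt}$ are constant and all $\mu_{gt}$ converge. The limits are relays and satisfy \eqref{eq:match}.
\end{proof}

Rounding one binary digit at a time is a device of Lov\'asz, Spencer, and Vesztergombi \cite{LSV}. The idea that old cuts need not accumulate under repeated halving appears in Stromquist and Woodall \cite{SW}. The last coordinate of \eqref{eq:h} enforces it in every period at once.

\subsection{Reconnection of Schedules}

A set of schedules has \emph{reconnection time} $R$, a positive integer, if the following holds. For any two schedules $z,z'$ in the set and any period $t$, some schedule in the set agrees with $z$ in all periods before $t$ and with $z'$ in all periods from $t+R$ on. We say that it \emph{joins $z$ to $z'$ at $t$}. The property persists if $R$ is increased.

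\begin{assumption}
\label{as:reconnect}
Every $\X_g$ has reconnection time $R$.
\end{assumption}

Generating units satisfy this assumption with an $R$ that does not depend on $T$.

\begin{lemma}
\label{lem:unit}
A generating unit has reconnection time $2n_g+l_g$, where
$n_g=\max\{L_g,\lceil(\overline p_g-\underline p_g)/r_g\rceil\}$.
\end{lemma}

\begin{proof}
Let $t'=t+2n_g+l_g$. If $t=1$, take $z'$, and if $t'>T$, take $z$. Otherwise, fill the periods $t,\dots,t'-1$ in three steps.
\begin{itemize}
\item In the first $n_g$ periods, the unit is off if $x_{t-1}=0$. Otherwise it is on, and produces $\max\{\underline p_g,\,p_{t-1}-(\tau-t+1)r_g\}$ in period $\tau$.
\item In the next $l_g$ periods, the unit is off.
\item In the last $n_g$ periods, the unit is on if $x'_{t'-1}=x'_{t'}=1$, and produces $\max\{\underline p_g,\,p'_{t'}-(t'-\tau)r_g\}$ in period $\tau$. Otherwise it is off.
\end{itemize}
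Any new shut-down or start-up occurs at the level $\underline p_g\le\overline r_g$, so the ramping limits hold. The start-up indicator in period $t'$ equals that of $z'$. A maximal run of on periods that meets $[t,t'-1]$ has length at least $n_g\ge L_g$, and a maximal run of off periods that meets it has length at least $l_g$. Every other maximal run is a maximal run of $z$ or of $z'$.
\end{proof}

Now let the plans of a relay be schedules. We say that the unit is \emph{on plan} in period $t$ if none of the periods in $[t-R+1,t]$ is exceptional.

\begin{lemma}
\label{lem:track}
Given a relay whose plans lie in a set with reconnection time $R$, there is a schedule in the set that agrees with the plan $\mu_t$ in every period $t$ in which the unit is on plan.
\end{lemma}

\begin{proof}
Let $t_1<t_2<\cdots$ be the exceptional periods. Let $z^0$ be the plan followed before $t_1$, and let $z^j$ be the plan followed after $t_j$ until the next exceptional period. Any plan will do if such a stretch is empty. Start with $z^0$, and for $j=1,2,\dots$ join the current schedule to $z^j$ at $t_j$.

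Suppose that the unit is on plan in period $t$, and let $j$ be the number of exceptional periods before $t$. Then $j=0$ or $t\ge t_j+R$. After step $j$, the current schedule therefore agrees with $z^j$ in period $t$. Later steps do not change that period.
\end{proof}

If at most $K$ units are exceptional in each period, then at most $RK$ units are off plan in each period.

\subsection{Bounds on the Duality Gap}

We first consider penalized constraints. The penalty prices determine a seminorm $\|\cdot\|$ on $\R^m$. For example, if the only system-wide constraint is supply-demand balance and imbalance costs $\rho$ per MWh, then $\|y\|=\rho|y|$.

\begin{theorem}
\label{thm:soft}
Let Assumption \ref{as:reconnect} hold. Suppose that $|\phi_t(y)-\phi_t(y')|\le\|y-y'\|$ for all $t,y,y'$, and that
\[
c_{gt}(z_t)-c_{gt}(z'_t)+\|a_{gt}(z_t)-a_{gt}(z'_t)\|\le\Gamma
\]
for all $g$, $t$, and $z,z'\in\X_g$. Then
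\[
v^*-v^{**}\le(2m+3)\,R\,\Gamma\,T.
\]
\end{theorem}

\begin{proof}
Let $(\lambda_g)$ solve \textbf{CHP-Primal}, and let the plans of $g$ be the schedules in the support of $\lambda_g$. Apply Theorem \ref{thm:dsf} with $\alpha_{gt}=(a_{gt},c_{gt})$, so that $k=m+1$. Let $z_g$ be the schedules given by Lemma \ref{lem:track}. By \eqref{eq:match}, their objective value in period $t$ exceeds that of $(\lambda_g)$ by at most
\[
\sum_{g\in\G}\Big[c_{gt}(z_{gt})-c_{gt}(\mu_{gt})+\|a_{gt}(z_{gt})-a_{gt}(\mu_{gt})\|\Big].
\]
The term of a unit that is on plan is zero. Each of the at most $(2m+3)R$ other terms is at most $\Gamma$, by convexity of the seminorm. Summing over $t$ gives the result.
\end{proof}

If the optimal cost is at least $\kappa N\Gamma T$ for some $\kappa>0$, then the relative gap is at most $(2m+3)R/(\kappa N)$, whatever the horizon.

We next consider hard constraints. An additional condition is needed, since \textbf{CHP-Primal} may be feasible when the UCED problem is not. A \emph{band} for a schedule of a generating unit is a vector $b\in\R_+^T$ such that the schedule remains feasible when each $p_t$ is changed by any amount in $[-b_t,b_t]$, independently across periods. A band can be viewed as two-sided regulation reserve. The zero vector is always a band.

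\begin{assumption}
\label{as:margin}
All units are generating units with $\overline p_g\le P$, and the following hold.
\begin{enumerate}
\item[(a)] The first coordinate of $a_{gt}$ is the dispatch level. The total contribution $y_t$ must satisfy $y_{t1}=d_t$ and $y_{tj}\le f_{tj}$ for $j=2,\dots,m$.
\item[(b)] Each coordinate of $a_{gt}$ is linear, varies by at most $P$ over $\X_g$, and has a coefficient in $[-1,1]$ on the dispatch level. Each $c_{gt}$ varies by at most $\Gamma$ over $\X_g$, and is $(\Gamma/P)$-Lipschitz in the dispatch level.
\item[(c)] For some $\delta>0$, there are mixtures of schedules with bands that, in expectation and in every period, meet demand, have total band at least $\delta NP$, and leave slack at least $\delta NP$ in each inequality.
\end{enumerate}
\end{assumption}

Part (b) fixes the scale of the data. Part (c) is a Slater condition on the convexified problem, of the kind used in \cite{Vujanic}. It need not hold at an optimal solution, and no unit is assumed to be convex.

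\begin{theorem}
\label{thm:hard}
Let Assumptions \ref{as:reconnect} and \ref{as:margin} hold, and let $K=(2m+5)(R+2)$. If $N\ge2K/\delta$, then the UCED problem is feasible, and
\[
v^*-v^{**}\le2\Big(1+\frac1\delta\Big)K\,\Gamma\,T.
\]
\end{theorem}

\begin{proof}
We first show that schedules with bands have reconnection time $R+2$. To join $(z,b)$ to $(z',b')$ at $t<T$, join $z$ to $z'$ at $t+1$. Use the band $b$ before $t$, the band $b'$ from $t+R+2$ on, and zero in between. Every private constraint on dispatch levels involves at most two consecutive periods. In any two consecutive periods, either the new schedule agrees with $z$ and its band is at most $b$, or the same holds with $z'$ and $b'$, or its band is zero. The new band is therefore valid. For $t=T$, take $(z,b)$.

Let $\theta=2K/(\delta N)\le1$. Combine an optimal solution of \textbf{CHP-Primal}, with zero bands and weight $1-\theta$, and the mixtures in Assumption \ref{as:margin}(c), with weight $\theta$. The combination meets demand. Its total band and its slacks are at least $2KP$ in every period. Its cost is at most
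\[
v^{**}+\theta N\Gamma T=v^{**}+2K\Gamma T/\delta.
\]

Apply Theorem \ref{thm:dsf} to this combination with $\alpha_{gt}=(a_{gt},c_{gt},b_t)$, so that $k=m+2$, and then apply Lemma \ref{lem:track}. At most $K$ units are off plan in each period. Every band lies in $[0,P/2]$. Hence, in each period, the resulting schedules miss demand by at most $KP$, and their total band and their slacks are at least $KP$. Their cost in the period exceeds that of the combination by at most $K\Gamma$.

Finally, divide the imbalance in each period among the units in proportion to their bands. The schedules remain feasible and now meet demand exactly. The dispatch levels change by at most $KP$ in total. By Assumption \ref{as:margin}(b), the inequalities still hold, and the cost in the period increases by at most $K\Gamma$. Adding the three cost terms proves the bound.
\end{proof}

\subsection{Polynomial-Time Construction}

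The proof of Lemma \ref{lem:halving} does not give an efficient algorithm. Linear programming gives a slightly weaker result. We adapt the method by which Alon and Graur \cite{AG} split necklaces, and add a rule that spreads the cuts over time.

\begin{theorem}
\label{thm:alg}
Given rational $\alpha_{gt}(i)$ and $\lambda_g$, one can compute in polynomial time relays that satisfy \eqref{eq:match} and
\[
\sum_{g\in\G}e_{gt}\le20k\log_2\big(2\min\{N,T\}\big)\quad\text{for every }t.
\]
\end{theorem}

\begin{proof}
For each agent we maintain a set of exceptional periods. A \emph{piece} is a maximal interval of its other periods. Each piece and each exceptional period carries one distribution, and \eqref{eq:match} holds throughout. A piece is \emph{mixed} if its distribution is not a point mass.

Initially every distribution of agent $g$ is $\lambda_g$. If $T\le N$, no period is exceptional. Otherwise period $t$ is exceptional for the agent $g\equiv t\pmod N$. All pieces have length at most $\ell_0=\min\{N,T\}$. We perform one round for each $\ell=\ell_0,\frac34\ell_0,(\frac34)^2\ell_0,\dots$ with $\ell\ge1$. At the start of a round, all mixed pieces have length at most $\ell$. The round has two steps.

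First, treat the distributions on the mixed pieces as variables, and move to a vertex of the polytope on which \eqref{eq:match} holds. Any window of $w$ consecutive periods then contains at most $kw$ mixed pieces. To see this, choose for each mixed piece in the window a direction that transfers probability between two plans in its support. The effects of these directions on \eqref{eq:match} lie in a space of dimension $kw$. If there were more than $kw$ of them, a non-trivial combination would have no effect. We could move along it in both directions, which is impossible at a vertex.

Second, consider in turn each mixed piece whose length $n$ exceeds $\frac34\ell$. Its $j$-th period is \emph{central} if $n/4\le j\le3n/4+1$. There are at least $n/2$ central periods. Choose one that has been chosen least often in this round, and make it exceptional for the agent. This period and the remaining parts of the piece inherit the distribution. The parts have length at most $\frac34\ell$, as the next round requires.

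After the first step, all mixed pieces that meet a given piece of length $n>\frac34\ell$ lie in a window of at most $n+2\ell<11n/3$ periods. There are thus fewer than $11kn/3$ of them, and some central period has been chosen fewer than $22k/3$ times. Consequently no period is chosen more than $8k$ times in a round.

After the last round no mixed piece remains, so we have relays. The number of exceptional agents in a period is at most
\[
1+8k(1+\log_{4/3}\ell_0)\le20k\log_2(2\ell_0).
\]
Each round solves one linear program of polynomial size, whose matrix consists of input data, zeros, and ones. By Cramer's rule, the length of a common denominator of the distributions grows by a polynomial amount per round.
\end{proof}

The remaining steps are explicit for generating units. Given the mixtures used in their proofs, Theorems \ref{thm:soft} and \ref{thm:hard} therefore become constructive, with $2m+3$ and $2m+5$ replaced by the bound of Theorem \ref{thm:alg} for $k=m+1$ and $k=m+2$. When offers and penalties are piecewise linear, optimal mixtures can themselves be found in polynomial time. This follows from the polynomial solvability of the single-unit problem \cite{FraGen} and the equivalence of optimization and separation \cite{GLS}.

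\section{Extensions}
\label{sec:ext}

\subsection{Large Transmission Networks}

An ISO monitors many line and contingency limits, of which few may be able to bind together. Udell and Boyd \cite{UB} sharpen the static bound in this situation. The dynamic theorem has a similar refinement.

In the setting of Theorem \ref{thm:dsf}, let each plan also contribute a flow vector $\omega_{gt}(i)\in\R^M$. Let $Z_t$ be the set of totals $\sum_g(\alpha_{gt}(\mu_g),\omega_{gt}(\mu_g))$ over all distributions $\mu_g$ on plans, and let $y_t=\sum_g\alpha_{gt}(\lambda_g)$.

\begin{theorem}
\label{thm:network}
Suppose that $\sum_g\omega_{gt}(\lambda_g)\le f_t$ for every $t$. Suppose also that whenever $(y_t,\omega)\in Z_t$ and $\omega\le f_t$, at most $\beta$ of these $M$ inequalities are tight. Then there are relays that satisfy \eqref{eq:match} and, for every $t$,
\[
\sum_{g\in\G}\omega_{gt}(\mu_{gt})\le f_t,\qquad\sum_{g\in\G}e_{gt}\le2k+4\beta+1.
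\]
\end{theorem}

The proof is in the Appendix. To apply the theorem, suppose that $\phi_t$ vanishes when demand is met and all flow limits hold, and that an optimal solution of \textbf{CHP-Primal} meets these constraints. Let $\alpha_{gt}$ consist of the dispatch level and the cost, so that $k=2$. The proof of Theorem \ref{thm:soft} then gives
\[
v^*-v^{**}\le(4\beta+5)\,R\,\Gamma\,T.
\]
The number $M$ of limits enters only through the seminorm that defines $\Gamma$.

\subsection{Storage}

Theorem \ref{thm:soft} requires nothing of a resource beyond its reconnection time and its single-period scale. Consider a storage device whose state of charge $s_t\in[0,E]$ can change by at most $D$ per period, and let $z_t=(s_{t-1},s_t)$. Its cost and injection may be any continuous functions of $z_t$. This allows conversion losses and excludes simultaneous charging and discharging. Moving directly from one state of charge to another shows that $R=\lceil E/D\rceil$ is a reconnection time, also when the initial and final states are fixed.

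\subsection{Planning Models}

It is suggested in \cite{HB} that \textbf{CHP-Primal} could represent system operation inside a planning model. Suppose that every candidate fleet satisfies the hypotheses of Theorem \ref{thm:soft} with the same $m$, $R$, and $\Gamma$. For each fleet, $v^{**}$ underestimates $v^*$ by at most $(2m+3)R\Gamma T$. A fleet that minimizes investment cost plus $v^{**}$ is therefore optimal for the exact model to within this amount. The guarantee per hour is the same for a year as for a day.

\section{Examples}
\label{sec:examples}

We give two analytical examples. The first shows that linear growth in $T$ is unavoidable at every market size. The second shows that the factors $m$ and $R$ are needed as well.

\subsection{Example 1}

Let $N$ be even. Each unit has generation limits $1/2$ and $1$, ramping limits $1$, minimum up/down times $1$, a no-load cost of $1$, and no other cost. Demand is $(N+1)/2$ in every period and must be met exactly. Mixing the off schedule with a schedule that has output $3/4$ and band $1/4$ verifies Assumption \ref{as:margin} with $\delta=1/6$.

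In each period, \textbf{CHP-Primal} commits $(N+1)/2$ units at full output, whereas the UCED problem needs $N/2+1$ units. The gap is $T/2$ for every even $N$.

\subsection{Example 2}

In this example, units must change plans often to follow demand, and each change requires a long and costly ramp.

\begin{theorem}
\label{thm:lower}
Let $B$ and $m$ be positive integers, and let $R=6B+3$, $\Gamma=9B+4$, and $T\ge16(6B)^8$. There is an instance of Theorem \ref{thm:soft}, consisting of generating units with convex piecewise linear offers, in which
\[
v^*-v^{**}\ge mR\Gamma T/1000.
\]
For $m=1$, there is also an instance of Theorem \ref{thm:hard} with $\delta=1/4$ in which the total lost opportunity cost is at least $R\Gamma T/1000$ at all prices.
\end{theorem}

\begin{proof}
We begin with $m=1$. Take $N=(6B)^8$ units with $\underline p_g=0$, $\overline p_g=3B+1$, and $r_g=\overline r_g=L_g=l_g=1$. Choose numbers $\hat p_{gt}\in\{3B,3B+1\}$ independently and uniformly at random. The cost of unit $g$ in period $t$ is zero when it is off, and $p+|p-\hat p_{gt}|$ when it is on. Let $d_t=\frac12\sum_g\hat p_{gt}$ and $\phi_t(y)=2|y-d_t|$. By Lemma \ref{lem:unit} and direct calculation, the stated $R$ and $\Gamma$ are valid.

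Mixing the off schedule and the schedule $p_t=\hat p_{gt}$ with equal weights shows that $v^{**}\le\sum_td_t$. For any schedules, let $y_t=\sum_gp_{gt}$ and $\Delta_{gt}=x_{gt}|p_{gt}-\hat p_{gt}|$. Their objective value is at least $\sum_td_t+X$, where
\[
X=\sum_{t=1}^T\Big[|y_t-d_t|+\sum_g\Delta_{gt}\Big].
\]
We show that, with positive probability, all schedules have $X>B^2T/8$.

Suppose that $X\le B^2T/8$. Call a period \emph{intermediate} for a unit if the unit is on and $p_{gt}\le2B$. In such a period $\Delta_{gt}\ge B$. Define a pattern $s$ by $s_{g0}=0$ and
\[
s_{gt}=\begin{cases}0,&\text{if the unit is off},\\1,&\text{if }p_{gt}>2B,\\s_{g,t-1},&\text{if the period is intermediate}.\end{cases}
\]
Output changes by at most $1$ per period. Each change in the pattern of a unit, except possibly the first, is therefore immediately preceded by at least $2B$ intermediate periods. These stretches are disjoint, and each adds at least $2B^2$ to $X$. The pattern thus has at most $N+T/16\le T/8$ changes in total.

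In all cases $|p_{gt}-s_{gt}\hat p_{gt}|\le2\Delta_{gt}$. Hence $D_t(s)=\sum_g(s_{gt}-\frac12)\hat p_{gt}$ satisfies $\sum_t|D_t(s)|\le2X\le B^2T/4$. It follows that $|D_t(s)|\le B^2/2$ in at least half of the periods.

A pattern is determined by the positions of its changes, so there are at most $(8eN)^{T/8}$ patterns with at most $T/8$ changes. For a fixed pattern, the variables $D_t(s)$ are independent. Each $2D_t(s)$ is a translate of a binomial variable with parameters $N$ and $1/2$, whose point probabilities are at most $N^{-1/2}$. Thus $|D_t(s)|\le B^2/2$ has probability at most $(2B^2+1)N^{-1/2}\le3B^2N^{-1/2}$. A union bound over patterns and sets of periods shows that schedules with $X\le B^2T/8$ exist with probability at most
\[
(8eN)^{T/8}\,2^T\big(3B^2N^{-1/2}\big)^{T/2}\le\big(5.1\,BN^{-1/8}\big)^T<1.
\]
Fix data for which they do not exist. Since $R\Gamma\le117B^2$, the gap is at least $B^2T/8\ge R\Gamma T/1000$. For general $m$, take $m$ disconnected copies of this market, with $\|y\|=2\sum_j|y_j|$. Their gaps add.

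For hard constraints, let $P=3B+1$ and remove the penalty. Add $N$ units with generation limits $0$ and $P$, ramping limits $P$, minimum up/down times $1$, and cost
\[
2\max\{0,p-P/2\}=(p-P/2)+|p-P/2|.
\]
Increase demand by $NP/2$. At output $P/2$, each new unit has zero cost and band $P/2$. Hence $v^{**}\le\sum_td_t$, and Assumption \ref{as:margin} holds with $\delta=1/4$. In any feasible solution, the cost of the new units in period $t$ is at least $(d_t-y_t)+|d_t-y_t|$, where $y_t$ is the output of the original units. The total cost is again at least $\sum_td_t+X$. By \eqref{eq:uplift}, the total lost opportunity cost at prices $\pi$ equals $v^*-q(\pi)\ge v^*-v^{**}$.
\end{proof}

Since $2m+3\le5m$, Theorems \ref{thm:soft} and \ref{thm:lower} determine the worst-case gap on long horizons up to an absolute factor. They also show that Assumption \ref{as:reconnect} cannot be dropped.

\section{Conclusions}
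\label{sec:conclusions}

This paper has shown that the uplift left by convex hull pricing is at most of order $mR\Gamma$ per period, for any number of units and any horizon, and that this order is attained. The result covers penalized system-wide constraints, and hard constraints in a sufficiently large market with a margin. The underlying theorem is not specific to power systems. It applies to separable multi-period problems in which agents can change plans in bounded time.

Our constants describe the worst case, and they are too large to certify the gaps observed on small systems with slow units. The analysis is deterministic, and it does not cover private constraints that span the horizon, such as a limit on total fuel use. It remains open whether the logarithmic factor in the polynomial-time construction can be removed.

\section*{Appendix: A Proof of Theorem \ref{thm:network}}

We modify the proof of Theorem \ref{thm:dsf}. Below, adding a scalar to a vector means adding it to each coordinate.

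There is an $\varepsilon>0$ with the following property for every $t$:
\begin{equation}
\left.\begin{array}{c}(y,\omega)\in Z_t,\\ \|y-y_t\|_\infty\le\varepsilon,\quad\omega\le f_t+\varepsilon\end{array}\right\}
\ \Longrightarrow\ \big|\{l:\omega_l\ge f_{tl}-\varepsilon\}\big|\le\beta.
\label{eq:eps}
\end{equation}
Otherwise, by compactness of $Z_t$, a limit of counterexamples would have $\beta+1$ tight inequalities.

Fix $\eta\in(0,\varepsilon)$. Approximate the $\lambda_g$ by distributions whose probabilities are multiples of $2^{-J}$, so closely that their totals $(y'_t,\omega'_t)$ satisfy $\|y'_t-y_t\|_\infty\le\eta$ and $\omega'_t\le f_t+\eta/2$. Choose numbers $\eta/2=\eta_J<\dots<\eta_0=\eta$. We construct families with $2^j$ relays per agent. In each period, the totals of the family, scaled by $2^{-j}$, are $y'_t$ and a flow at most $f_t+\eta_j$. At most $2k+4\beta+1$ of its relays are exceptional. The family for $j=J$ is as before.

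Consider the step from $j$ to $j-1$, and fix a period $t$. Let $\omega$ be the current flow, and let $s=f_t+\eta_{j-1}-\omega$. All coordinates of $s$ are positive. If the pairs are merged by \eqref{eq:merge} with a vector $\sigma$, the new flow is $\omega+A\sigma$ for a matrix $A$. Define
\[
\theta(\sigma)=\Big(\max\Big\{1,\ \max_l\frac{|(A\sigma)_l|}{s_l}\Big\}\Big)^{-1},
\]
\[
\psi_l(\sigma)=\big(1-\theta(\sigma)\big)\,(A\sigma)_l\,\max\big\{0,\ \varepsilon-s_l+\theta(\sigma)|(A\sigma)_l|\big\}.
\]
The map $\psi$ is odd and Lipschitz on the cube. Let $V$ be a $2\beta\times M$ Vandermonde matrix with distinct nodes, so that any set of at most $2\beta$ of its columns is linearly independent. Append $V\psi(\sigma)$ to the map \eqref{eq:h}, and apply Lemma \ref{lem:halving} to the resulting maps into $\R^{k+2\beta+1}$.

Write $\sigma=\sigma_t$ and $\theta=\theta(\sigma)$. The linear coordinates \eqref{eq:h} vanish at $\sigma$, and hence at $\pm\theta\sigma$. Both points $(y'_t,\omega\pm\theta A\sigma)$ therefore lie in $Z_t$. By the definition of $\theta$, their flows are at most $\omega+s\le f_t+\varepsilon$. If $\psi_l(\sigma)\ne0$, then $\theta|(A\sigma)_l|>s_l-\varepsilon$, so the $l$-th flow of one of the two points exceeds $f_{tl}-\varepsilon$. By \eqref{eq:eps}, $\psi(\sigma)$ has at most $2\beta$ non-zero coordinates. Since $V\psi(\sigma)=0$, we obtain $\psi(\sigma)=0$.

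If $\theta<1$, an index $l$ attaining the maximum in the definition of $\theta$ has $\theta|(A\sigma)_l|=s_l>0$. Then $\psi_l(\sigma)=(1-\theta)(A\sigma)_l\,\varepsilon\ne0$, a contradiction. Thus $\theta=1$, and the new flow is at most $\omega+s=f_t+\eta_{j-1}$.

The number of exceptional relays in the new family is an integer that is at most
\[
\frac{2k+4\beta+1}2+(k+2\beta+1).
\]
It is therefore at most $2k+4\beta+1$, which completes the induction. Finally, let $\eta\to0$ and pass to a convergent subsequence of the relays obtained for $j=0$. \qed

\end{document}
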